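# Exact long-time kinetics of geminate reactions in a crowded lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a geminate pair among hard-core inert particles on the simple cubic lattice, keeping all many-body correlations. For every concentration below close packing, every ratio of hopping rates and every reactivity, we prove that the survival probability approaches its limit by a Smoluchowski law, uniformly in the initial separation. Interference between reaction and correlated diffusion strictly increases the reaction radius in this law at every nonzero concentration. We also derive a closed formula that includes the interference, with an error bound uniform in the Laplace variable, the separation and the reactivity. The formula becomes exact at close packing, where interference lowers the survival probability at all times. In that limit, for equal hopping rates, the diffusion-controlled recombination probability of a contact pair is 0.386, against the mean-field value 0.341.

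## I. Introduction

Inert molecules affect reactions in crowded media by blocking the motion of the reactants [1]. In a lattice gas this blocking has memory: a particle tends to jump back to the site it has just vacated. Its position alone is therefore not a Markov process, and the usual theory of geminate recombination does not apply directly.

Seki, Wojcik and Tachiya [2] studied this problem using the tracer-diffusion theory of Nakazato and Kitahara [3]. They found that the diffusion kernel depends on the reaction rate, and called this effect interference. They dropped it in order to solve their equations. Their simulations showed a faster decay than predicted in the diffusion-controlled limit at high concentration, which they attributed to the interference.

Other work concerns mean first-passage times or nonreacting tracers. Schmit *et al.* [4] used an effective diffusion constant. Tejedor [5] obtained the mean first-passage time on a periodic lattice with one vacancy from an antipersistent walk, and extended it approximately to many vacancies. Free tracer motion near close packing is treated in Refs. [6,7]. Giunti, Gu and Mourrat [8] proved heat kernel upper bounds for equal hopping rates. Neglecting interference amounts to the Wilemski–Fixman closure [9], which Doi showed to be a variational bound [10]. We know of no earlier exact law for the survival probability at intermediate concentration.

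In this paper we prove that, as $t\to\infty$,

$$
S(m,t)-\varphi(m)=[1+o(1)]\,\varphi(m)\,\frac{R}{|m|}\,\operatorname{erf}\frac{|m|}{\sqrt{4Dt}},\qquad R=\frac{K}{4\pi D},\tag{1}
$$

uniformly in the initial separation $m\ne0$. Here $S$ is the survival probability, $\varphi$ the escape probability, $D$ the exact tracer-diffusion constant and $K$ the exact steady-state rate constant. No parameter is assumed small. We also show that $K$ strictly exceeds its value without interference, and we solve the kinetics near close packing with a controlled error.

Section II formulates the model. Section III isolates the interference and bounds it from below. Equation (1) is derived in Sec. IV. Section V gives the closed formula and compares it with earlier results, and Sec. VI concludes. Technical details are in Appendices A and B.

## II. Geminate pair reaction in the lattice gas

We use the model of Ref. [2] on $\mathbb Z^3$. One reactant is fixed at the origin. The other hops to each vacant neighboring site at rate $\gamma_B>0$, and inert particles do so at rate $\gamma_w>0$. Any site, including the origin, holds at most one mobile particle. At the origin the mobile reactant reacts at rate $k_0\in(0,\infty]$.

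The reactant starts at $m$. The other sites are occupied independently with probability $c\in(0,1)$, and we put $\epsilon=1-c$. If $T$ is the reaction time, we define

$$
S(m,t)=\operatorname{Prob}(T>t),\quad q=-\partial_tS,\quad \varphi(m)=S(m,\infty),\quad \kappa_s(m)=\mathbb E\,e^{-sT}=1-s\hat S(m,s).
$$

The recombination probability is $\kappa=1-\varphi=\lim_{s\to0}\kappa_s$.

Let $x$ be the position of the reactant, and let $\xi(y)$, $y\neq0$, be the occupation number of site $x+y$. We write $\langle\cdot\rangle$ for the average over $\xi$. The square-integrable functions of $\xi$ have the orthonormal basis

$$
\Psi_B=\prod_{y\in B}\frac{c-\xi(y)}{\sqrt{c\epsilon}},\qquad B\subset\mathbb Z^3\setminus\{0\}\text{ finite}.
$$

We call $|B|$ the degree and set $N\Psi_B=|B|\Psi_B$. For a function $f(x,\xi)$, norms and inner products include a sum over $x$ unless $x$ is displayed. The function $\delta_m$ equals one at $x=m$ and zero elsewhere.

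Let $V_b$ exchange the occupations across a bond $b$ of $\mathbb Z^3\setminus\{0\}$. For a unit vector $e$, let $U_eg(\xi)=g(\theta_e\xi)$, where $(\theta_e\xi)(y)=\xi(y+e)$ except that $(\theta_e\xi)(-e)=\xi(e)$. Both operators are unitary and commute with $N$. Put $P_e=1-\xi(e)$ and $\nabla_ef(x)=U_ef(x+e)-f(x)$. Without reaction, the generator is $-A$, where $A$ is self-adjoint with quadratic form

$$
\mathcal E(f)=\gamma_B\sum_{x}\sum_{i=1}^3\|P_{e_i}\nabla_{e_i}f(x)\|^2+\gamma_w\sum_x\mathcal E_w(f(x)),\qquad
\mathcal E_w(g)=\frac12\sum_b\|V_bg-g\|^2.\tag{2}
$$

Fourier transformation in $x$ replaces $\nabla_{e_i}$ by $\nabla_{i,k}=e^{ik_i}U_{e_i}-1$. This defines $A_k$ and $\mathcal E_k$ for $k\in[-\pi,\pi]^3$.

With reaction, the generator is $-H$, whose form is $\mathcal E(f)+k_0\|f(0)\|^2$. For $k_0=\infty$ this means the constraint $f(0)=0$. The instantaneous reaction rate is $\rho=k_0\delta_0$ for finite $k_0$. For $k_0=\infty$ it is $\rho(x)=\gamma_BP_{-x}$ at $|x|=1$, and zero elsewhere. With $u_s^a=(s+H)^{-1}a$ we have, for $m\neq0$,

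$$
q(m,t)=(\delta_m,e^{-tH}\rho),\qquad \kappa_s(m)=(\delta_m,u_s^\rho).\tag{3}
$$

The conditional expectation of $e^{-sT}$ given the initial state is the minimizer in

$$
K_s=\min_f\left\{s\|f\|^2+\mathcal E(f)+k_0\|1-f(0)\|^2\right\}.\tag{4}
$$

The steady-state rate constant is $K=\lim_{s\to0}K_s$. Completing the square gives

$$
K=\sum_x\langle\rho(x)\rangle-\lim_{s\to0}(\rho,u_s^\rho).\tag{5}
$$

We use one published theorem about the dynamics. The environment seen from the reactant is reversible and ergodic, so the central limit theorem of Refs. [11,12] applies to its displacement (see also Ref. [13]). By cubic symmetry it states that

$$
\lim_{t\to\infty}(1,e^{-\tau tA_{p/\sqrt t}}\,1)=e^{-D|p|^2\tau}\qquad(p\in\mathbb R^3,\ \tau>0).\tag{6}
$$

This defines $D$. The positivity of $D$ and $K$ follows from Eqs. (30) and (A3) below.

## III. Interference between reaction and correlated diffusion

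We first minimize Eq. (4) at fixed average $F(x)=\langle f(x)\rangle$. Define

$$
\Phi(F)=\min_{\langle f\rangle=F}\left\{s\|f\|^2+\mathcal E(f)+k_0\operatorname{Var}f(0)\right\}.\tag{7}
$$

Let $\mathcal G_s(m,m')$ be the inverse of this quadratic form. Since $\kappa_s$ minimizes $\Phi(F)+k_0[1-F(0)]^2$, we obtain exactly

$$
\kappa_s(m)=K_s\,\mathcal G_s(m,0),\qquad \frac1{K_s}=\frac1{k_0}+\mathcal G_s(0,0).\tag{8}
$$

The interference is the last term of Eq. (7). Without it, $\mathcal G_s$ becomes the exact free propagator $G_s(m)=(\delta_m,(s+A)^{-1}\delta_0)$, and

$$
\kappa^0_s(m)=K^0_s\,G_s(m),\qquad \frac1{K_s^0}=\frac1{k_0}+G_s(0).\tag{9}
$$

This is the interference-free theory of Ref. [2] with its approximate memory kernel replaced by the exact one. The inequality $K_s\ge K_s^0$ is Doi's bound [10]. We now show that it is strict.

Write $Q(f)=s\|f\|^2+\mathcal E(f)$ and $u=(s+A)^{-1}\delta_0$. From $\mathcal G_s(0,0)=\sup_F[2F(0)-\Phi(F)]$ we find

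$$
\frac1{K_s^0}-\frac1{K_s}=\inf_f\left\{Q(f-u)+k_0\operatorname{Var}f(0)\right\}.\tag{10}
$$

Let $\chi$ be the indicator that all six neighbors of the reactant are occupied. The reactant cannot jump into or out of such a state. Hence the first term of Eq. (2) drops out when the equation for $u$ is tested against $\chi\delta_0$, and

$$
(\psi,u(0))=c^6j_s,\qquad \psi=s(\chi-c^6)+\gamma_w\sum_b(1-V_b)\chi,\qquad j_s=1-sG_s(0)>0.\tag{11}
$$

Put $\mathcal B=s\operatorname{Var}\chi+\gamma_w\mathcal E_w(\chi)$. Since $\langle\psi\rangle=0$, the Cauchy–Schwarz inequality gives, for every $f$,

$$
c^6j_s\le\|\psi\|\sqrt{\operatorname{Var}f(0)}+\sqrt{\mathcal B\,Q(f-u)}.
$$

A second application, together with Eq. (10), yields

$$
\frac1{K_s^0}-\frac1{K_s}\ge\frac{c^{12}j_s^2}{\mathcal B+\|\psi\|^2/k_0}>0.\tag{12}
$$

Thirty bonds affect $\chi$, each with $\|V_b\chi-\chi\|^2=2c^6\epsilon$. Thus at $s=0$ we have $\mathcal B=30\gamma_wc^6\epsilon$ and $\|\psi\|^2\le1800\gamma_w^2c^6\epsilon$. Also $j_s\to1$, because $G_s(0)$ is bounded by Eq. (A3). With $K^0=\lim_{s\to0}K_s^0$, we conclude that

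$$
\frac1{K^0}-\frac1K\ \ge\ \frac{c^6}{30(1-c)\gamma_w(1+60\gamma_w/k_0)}.\tag{13}
$$

Interference therefore raises the rate constant at every concentration and reactivity.

## IV. Long-time kinetics at arbitrary concentration

We derive Eq. (1) from two further laws. The first is

$$
q(m,t)=[1+o(1)]\,\frac{\varphi(m)K}{(4\pi Dt)^{3/2}}\,e^{-|m|^2/4Dt}\qquad(t\to\infty),\tag{14}
$$

uniformly for $0<|m|\le L\sqrt t$ with any fixed $L$. The second is

$$
|m|\left[1-S(m,\tau|m|^2)\right]\to R\operatorname{erfc}\frac1{\sqrt{4D\tau}}\qquad(|m|\to\infty),\tag{15}
$$

uniformly for $0<\tau\le\infty$. In particular, $\kappa(m)\sim R/|m|$.

Appendix A proves the following estimates for $0<s\le1$:

$$
\|(s+A_k)^{-1}g\|\le\frac{C\|(N+1)g\|}{s+|k|^2},\tag{16}
$$

$$
\sup_x\|(N+1)u_s^a(x)\|\le C,\qquad \|e^{\vartheta\sqrt s|x-x_a|}u_s^a\|\le C\|u_s^a\|.\tag{17}
$$

Here $a=\delta_m$ with $x_a=m$, or $a=\rho$ with $x_a=0$. The positive constants $C$ and $\vartheta$ are independent of $s$, $k$ and $m$.

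### A. Scaling limit of the resolvent

For fixed $\sigma>0$, $p$ and $g$, we claim that

$$
(\sigma+tA_{p/\sqrt t})^{-1}g\to\frac{\langle g\rangle}{\sigma+D|p|^2}\quad\text{in norm as }t\to\infty.\tag{18}
$$

For $g=1$, Eq. (6) says that the spectral measure converges to a point mass at $D|p|^2$, which proves the claim. For $\langle g\rangle=0$, let $A_w$ be the operator of $\gamma_w\mathcal E_w$. Since $A_k\ge A_w$,

$$
\|s(s+A_k)^{-1}g\|^2\le s\,(g,(s+A_w)^{-1}g).
$$

The right side vanishes as $s\to0$, because only constants are invariant under all exchanges.

We next express the reaction as a source in the free equation:

$$
(s+A)u_s^a=a-h_s^a\,\delta_0.\tag{19}
$$

Here $h_s^a=k_0u_s^a(0)$ for finite $k_0$, and $h_s^a=\gamma_B\sum_eP_eU_eu_s^a(e)$ for $k_0=\infty$. In both cases $\langle h_s^a\rangle=(\rho,u_s^a)$. Equation (17) bounds $\|(N+1)h_s^a\|$ uniformly.

For $a=\rho$, and for $a=\delta_m$ with fixed $m$, the function $h_s^a$ increases as $s\downarrow0$ and so converges in norm. By Eqs. (3) and (5), the mean total source in Eq. (19) tends to $K$ and to $\varphi(m)$, respectively.

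For $|m|\to\infty$ we use $0\le u_s^{\delta_m}\le\lim_{s\downarrow0}(s+A)^{-1}\delta_m$. By Eq. (16), this upper bound is the Fourier transform of a function with integrable norm, at most $C/|k|^2$. The Riemann–Lebesgue lemma gives $\|h_s^{\delta_m}\|\to0$ uniformly in $s$. In particular $\varphi(m)\to1$.

It follows that $\inf_{m\ne0}\varphi(m)>0$. Indeed, the dynamics away from the origin is irreducible, since exchanges are ergodic and the reactant can follow any path avoiding the origin.

Now let $t\to\infty$ and $m/\sqrt t\to y$, with $m$ either fixed or tending to infinity. Write $\varphi$ for the limit of $\varphi(m)$, and take $a=\delta_m\pm\rho$. Apply Parseval's identity to Eq. (19) and substitute $k=p/\sqrt t$. Equation (16) bounds the rescaled integrand by $C(\sigma+|p|^2)^{-2}$, and Eq. (18) gives its limit. Dominated convergence yields

$$
t^{-1/2}\|u^a_{\sigma/t}\|^2\to\int\frac{d^3p}{(2\pi)^3}\,\frac{|\varphi e^{-ip\cdot y}\pm K|^2}{(\sigma+D|p|^2)^2}.\tag{20}
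$$

The same bound gives $\|u_s^{\delta_m}\|^2+\|u_s^\rho\|^2\le Cs^{-1/2}$ for all $m$ and $0<s\le1$.

### B. Distribution of the reaction time

Let $\mu_t$ be $t^{3/2}$ times the spectral measure of $tH$ in the vector $a$. The left side of Eq. (20) equals $\int(\sigma+\lambda)^{-2}\mu_t(d\lambda)$.

The functions $(1+\lambda)^2/(\sigma+\lambda)^2$, $\sigma>0$, span a dense subspace of $C[0,\infty]$, since their derivatives at $\sigma=1$ give all powers of $1/(1+\lambda)$. The measures $(1+\lambda)^{-2}\mu_t$ have bounded mass. We may therefore replace $(\sigma+\lambda)^{-2}$ by $e^{-\lambda}$ on both sides of Eq. (20). Subtracting the results for the two signs gives

$$
t^{3/2}q(m,t)\to\varphi K(4\pi D)^{-3/2}e^{-|y|^2/4D}.
$$

Every sequence with $|m|\le L\sqrt t$ has a subsequence of the type considered. This proves Eq. (14).

For Eq. (15) we use $-\partial_s\kappa_s(m)=(u_s^{\delta_m},u_s^\rho)$. Equation (20) with $t=|m|^2$ gives

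$$
-\frac1{|m|}\,\partial_s\kappa_s(m)\Big|_{s=\sigma/|m|^2}\to\frac{Ke^{-\sqrt{\sigma/D}}}{8\pi D^{3/2}\sqrt\sigma}.
$$

By Eq. (17), the left side is at most $C\sigma^{-1/2}e^{-\vartheta\sqrt\sigma}$ for $\sigma\le|m|^2$. Moreover $\kappa_1(m)\le[6\gamma_B/(1+6\gamma_B)]^{|m|}$, because at least $|m|$ jumps are needed. Integrating over $\sigma$, we obtain

$$
|m|\,\kappa_{\sigma/|m|^2}(m)\to Re^{-\sqrt{\sigma/D}}\qquad(\sigma\ge0).\tag{21}
$$

This includes the total mass, $\sigma=0$, and the limiting distribution is continuous. The continuity theorem for Laplace transforms gives Eq. (15).

Equation (1) now follows along subsequences. If $|m|/\sqrt t\to0$, integrate Eq. (14) from $t$ to infinity. If $|m|/\sqrt t$ has a positive or infinite limit, use Eq. (15) and $\varphi(m)\to1$.

The same proof, with $H$ replaced by $A$ and $\rho$ by $\delta_0$, gives $|m|G_{\sigma/|m|^2}(m)\to e^{-\sqrt{\sigma/D}}/(4\pi D)$. Hence, for every $\sigma\ge0$,

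$$
\frac{\kappa_{\sigma/|m|^2}(m)}{\kappa^0_{\sigma/|m|^2}(m)}\to\frac K{K^0}>1.\tag{22}
$$

Although the interference arises near contact, its relative effect persists at arbitrarily large initial separation.

## V. Closed formula and comparison to earlier results

### A. Solvable bounds

For any $f$, set $v(x,y)=\langle f(x)\mid\xi(y)=0\rangle-F(x)$. The degree-one part of $f(x)$ is

$$
f_1(x)=\sum_yv(x,y)\,\frac{c-\xi(y)}c .
$$

It satisfies $\|f_1(x)\|^2=(\epsilon/c)\sum_yv^2$ and $\mathcal E_w(f_1(x))=(\epsilon/c)\sum_b(\nabla_bv)^2$, where $\nabla_b$ is the difference in $y$ across $b$. Jensen's inequality, conditional on $\xi(e)=0$, gives

$$
\|P_e\nabla_ef(x)\|^2\ge\epsilon\,d(x,e)^2,\qquad d(x,e)=F(x+e)+v(x+e,-e)-F(x)-v(x,e).\tag{23}
$$

For $f=F+f_1$, the difference between the two sides is exactly

$$
\frac{\epsilon^2}c\sum_{y\ne0,e}[v(x+e,y-e)-v(x,y)]^2 .
$$

Its sum over $x$ and the three directions is at most $12(\epsilon^2/c)\|v\|^2$.

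With $z_x=z+(k_0/\gamma_w)\delta_{x,0}$, define

$$
\Phi_z^*(F)=s\|F\|^2+\epsilon\inf_v\Big\{\gamma_B\sum_{x,i}d(x,e_i)^2+\frac{\gamma_w}c\sum_x\Big[\sum_b(\nabla_bv)^2+z_x\sum_yv^2\Big]\Big\}.\tag{24}
$$

Different degrees are orthogonal in the norm, in the variance and in $\mathcal E_w$. Equation (23) therefore bounds $\Phi$ from below, and the trial functions $F+f_1$ bound it from above:

$$
\Phi^*_z\le\Phi\le\Phi^*_{z+z_1},\qquad z=\frac s{\gamma_w},\quad z_1=\frac{12\epsilon\gamma_B}{\gamma_w}.\tag{25}
$$

The form $\Phi_z^*$ can be inverted with the interference retained. Write $\int_k=(2\pi)^{-3}\int_{[-\pi,\pi]^3}d^3k$, $\omega_i=2-2\cos k_i$, $\Omega=\sum_i\omega_i$, and $g_z(x)=\int_ke^{ik\cdot x}/(z+\Omega)$. Put

$$
\begin{gathered}
\lambda_0=\frac{g_z(0)}{g_z(e_1)}-1,\qquad \lambda_1=\frac1{g_z(0)-g_z(2e_1)}-1,\\
\lambda_2=\frac1{g_z(0)+g_z(2e_1)-2g_z(e_1+e_2)}-1,
\end{gathered}\tag{26}
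$$

and let $r_\alpha(z)=c/(\gamma_w\lambda_\alpha)$, $r=\gamma_B^{-1}+2r_1$ and $\beta=(r_1-r_2)/2$. Define

$$
Y=\sum_i\frac{\omega_i}{r-\beta\omega_i},\qquad \frac1M=\frac1Y+\frac{r_0-r_2}6,\qquad G_s^*(m)=\int_k\frac{e^{ik\cdot m}}{s+\epsilon M}.\tag{27}
$$

The interference enters through

$$
\Delta=\frac{r_0(z)-r_0(z+k_0/\gamma_w)}{6\epsilon},\qquad r_0(\infty)=0.\tag{28}
$$

With $j^*=1-sG_s^*(0)$, Appendix B shows that replacing $\Phi$ by $\Phi_z^*$ in Eq. (8) gives, for $m\ne0$,

$$
\kappa_s^*(m)=\frac{G_s^*(m)}{\mathcal D},\qquad K_s^*=\frac{1-sj^*\Delta}{\mathcal D},\qquad
\mathcal D=\frac1{k_0}+G_s^*(0)-\Big(1+\frac s{k_0}\Big)j^*\Delta.\tag{29}
$$

It also proves the error bounds

$$
|\kappa_s(m)-\kappa_s^*(m)|\le\eta,\qquad 1\le\frac{K_s}{K_s^*}\le1+\eta,\qquad 1\le\frac{D\,r(0)}{\epsilon}\le1+\eta,\tag{30}
$$

where

$$
\eta=C_L\,c\sqrt{1-c}\,(\gamma_B/\gamma_w)^{3/2}\qquad\text{for }\gamma_B/\gamma_w\le L.
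$$

The constant $C_L$ depends only on $L$. The bounds hold for all $c$, $s\ge0$, $m\neq0$ and $k_0$.

For $k_0$ at least of order $\gamma_w$, the interference at $s=0$ has relative size of order $c\gamma_B/\gamma_w$. Equation (29) thus captures it to leading order in two regimes: near close packing, and for fast inert particles at any concentration.

### B. Close packing

Fix $\gamma_B$, $\gamma_w$ and $k_0$, set $s=\epsilon\sigma$, and let $c\to1$. Then $\eta\to0$ and $z\to0$. Denote the limits of $\epsilon G_s^*$ and $\epsilon\Delta$ by $\bar G_\sigma$ and $\bar\Delta>0$. For $m\ne0$ and $\sigma\ge0$,

$$
\kappa_{\epsilon\sigma}(m)\to\frac{\bar G_\sigma(m)}{\bar G_\sigma(0)-[1-\sigma\bar G_\sigma(0)]\bar\Delta},\qquad
\kappa^0_{\epsilon\sigma}(m)\to\frac{\bar G_\sigma(m)}{\bar G_\sigma(0)}.\tag{31}
$$

The second limit uses Eq. (B2) with $k_0=0$.

Both limits describe a walk on a resistor network. Each site has a center at potential $F(x)$ and six ports at potentials $F(x)+v(x,e)$. In terms of the matrix $\Lambda$ of Appendix B, the conductances are:

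- $\gamma_B$ between facing ports of neighboring sites;
- $\gamma_w\lambda_0(0)$ between a center and each of its ports;
- $-\gamma_w\Lambda_{ee'}(0)\ge0$ between ports of the same site.

The walker leaves a center at rates equal to the conductances. It passes through ports instantly, choosing links in proportion to their conductances.

The second expression in Eq. (31) is the Laplace transform of the hitting time of the center at the origin. The first is the same transform after extra links, of conductance $\gamma_w[\lambda_0(k_0/\gamma_w)-\lambda_0(0)]$, join that center to its ports. This holds because only the symmetric mode at the origin enters Eq. (29). Call the corresponding survival probabilities $\bar S^0$ and $\bar S$.

Couple the two walks until an extra link is used, at which moment the modified walk is absorbed. For any $\tau>0$, this happens before $\tau$ with positive probability while the original walk survives beyond $\tau$. At $\tau=\infty$, strict inequality follows from Eq. (31) with $\sigma=0$. The continuity theorem now gives

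$$
\sup_{\tau\ge0}\left|S\Big(m,\frac\tau{1-c}\Big)-\bar S(m,\tau)\right|\to0,\qquad
\bar S(m,\tau)<\bar S^0(m,\tau)\quad(0<\tau\le\infty).\tag{32}
$$

This proves the acceleration proposed in Ref. [2] in the close-packing limit, at every time and every initial separation.

### C. Comparison to the earlier approximations

Take $\gamma_w=\gamma_B$, $k_0=\infty$ and $c\to1$. The estimates at the end of Appendix B give the following values, each within $0.001$.

| | Mean field | No interference, Eq. (9) | Exact |
|---|---|---|---|
| $\kappa(e_1)$ | 0.341 | 0.308 | 0.386 |
| $R$ | 0.315 | 0.286 | 0.359 |

The mean-field values are independent of $c$, and the tracer-diffusion substitution of Ref. [2] leaves them unchanged. The exact radius is 14% larger than in the empty lattice and 25% larger than without interference.

Two errors thus partly cancel in the mean-field theory: here the memory of free diffusion lowers the yield, while interference raises it. The remaining dependence on $c$ is consistent with the deviation reported in Ref. [2] for contact pairs at high concentration. The antipersistence responsible for it also underlies the one-vacancy result of Ref. [5].

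## VI. Conclusions

We have obtained the exact long-time law for a geminate pair in the three-dimensional lattice gas at every concentration below close packing. Equations (1), (14) and (15) have the Smoluchowski form, with a reaction radius strictly larger than the one obtained by neglecting interference. Equation (29) includes the interference explicitly and has the uniform error bound (30).

At intermediate concentration, $K$ and $D$ are bounded but not evaluated exactly. Acceleration at every time for a fixed separation has been proved only in the close-packing limit. Lower dimensions and nonuniform distributions of inert particles have not been treated.

## Appendix A: Uniform estimates

The expansion by degree, the use of transience and the weighting by degree follow ideas from the study of tagged particles [14,15]. The spatial weight is of Combes–Thomas type [16].

We use the standard inequality $n(y)^2\le C\sum_b(\nabla_bn)^2$ for square-summable functions on a transient graph. It holds uniformly in $y$ on $\mathbb Z^3$, and at the neighbors of the origin on $\mathbb Z^3\setminus\{0\}$.

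**Blocked jumps.** Let $\Pi_y$ project onto the $\Psi_B$ with $y\in B$. If $g$ has fixed degree, then $n(y)=\|\Pi_yg\|$ is square summable. For $b=\{y,y'\}$, the relation $V_b\Pi_y=\Pi_{y'}V_b$ gives $|n(y)-n(y')|\le\|V_bg-g\|$. Applying transience and summing over degrees, we obtain

$$
\|\Pi_eg\|^2\le C\mathcal E_w(g).\tag{A1}
$$

Let $w=\nabla_ef(x)$. Since $\Pi_eU_e=U_e\Pi_{-e}$,

$$
\|\Pi_ew\|\le\|\Pi_{-e}f(x+e)\|+\|\Pi_ef(x)\|.
$$

The function $(1-\Pi_e)w$ does not depend on $\xi(e)$, so

$$
\sqrt\epsilon\,\|(1-\Pi_e)w\|=\|P_e(1-\Pi_e)w\|\le\|P_ew\|+\|\Pi_ew\|.
$$

These inequalities and their versions at fixed $k$ give

$$
\sum_{x,i}\|\nabla_{e_i}f(x)\|^2\le C\mathcal E(f),\qquad \sum_i\|\nabla_{i,k}g\|^2\le C\mathcal E_k(g).\tag{A2}
$$

Since $\big|\|f(x+e)\|-\|f(x)\|\big|\le\|\nabla_ef(x)\|$, transience also gives

$$
\sup_x\|f(x)\|^2\le C\mathcal E(f).\tag{A3}
$$

**Dependence on the wave vector.** We have $U_{e_i}\Psi_B=\Psi_{\pi B}$, where $\pi(y)=y+e_i$ except that $\pi(-e_i)=e_i$. Order the sites by decreasing $y_i$, breaking ties by the other coordinates. For $|B|=n$, pass from $B$ to $\pi B$ by moving its elements one at a time in this order.

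Each move is a bond exchange, or the exchange of $-e_i$ with $e_i$, which is a product of seven bond exchanges. At every stage the elements already moved come first in the ordering. Hence an intermediate set and the element about to move determine both the stage and $B$.

For $g$ of degree $n$, the Cauchy–Schwarz inequality over the $n$ moves therefore gives $\|U_{e_i}g-g\|^2\le Cn\,\mathcal E_w(g)$. Also,

$$
|e^{ik_i}-1|\,\|g\|\le\|\nabla_{i,k}g\|+\|U_{e_i}g-g\|.
$$

Square, divide by $n+1$, sum over degrees and use Eq. (A2). For arbitrary $g$ this yields

$$
|k|^2\|(N+1)^{-1/2}g\|^2\le C\mathcal E_k(g).\tag{A4}
$$

**Weights in the degree.** Let $Q$ be the form of $s+A_k$ or of $s+H$. Set $W=[\min(N,n_1)+n_0]^\nu$, with $\nu=1/2$ or $1$. Every operator in $Q$ commutes with $W$ except $P_e$. This operator changes the degree by at most one, so $\|WP_eW^{-1}-P_e\|\le C/n_0$. By Eq. (A2), for sufficiently large $n_0$ independent of $n_1$, $s$ and $k$,

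$$
Q(Wu)\le2\operatorname{Re}Q(W^2u,u).\tag{A5}
$$

For $u=(s+A_k)^{-1}g$, take $\nu=1/2$. The right side is at most $2\|u\|\,\|(N+n_0)g\|$. Bound the left side below using Eq. (A4) and the term containing $s$, and let $n_1\to\infty$. This gives $(s+|k|^2)\|u\|^2\le C\|u\|\,\|(N+1)g\|$, which is Eq. (16).

For $u=u_s^a$, take $\nu=1$. The source has degree at most one and occupies at most six sites. By Eq. (A3), the right side of Eq. (A5) is at most $CQ(Wu)^{1/2}$. Thus $Q(Wu)\le C$. Using Eq. (A3) again and letting $n_1\to\infty$ proves the first part of Eq. (17).

**Spatial decay.** Let $u=u_s^a$ and

$$
\zeta(x)=\exp\{\vartheta\sqrt s\,[\min(|x-x_a|,n_1)-1]_+\}-1 .
$$

This function vanishes on the support of $a$, so $Q(\zeta^2u,u)=0$. Apply to each jump the identity

$$
(\zeta'^2u'-\zeta^2u)(u'-u)=(\zeta'u'-\zeta u)^2-(\zeta'-\zeta)^2uu'.
$$

It follows that $s\|\zeta u\|^2\le C\vartheta^2s(\|\zeta u\|^2+\|u\|^2)$. Choosing $\vartheta$ small and letting $n_1\to\infty$ proves the second part of Eq. (17).

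## Appendix B: Solution of the network and error bounds

**Elimination of distant sites.** Minimize $\sum_b(\nabla_bv)^2+z\sum_yv^2$ with the values at the six neighbors fixed. The result is a quadratic form with a $6\times6$ matrix $\Lambda(z)$. As a Schur complement of a graph Laplacian, it has nonpositive off-diagonal entries. By cubic symmetry its eigenvectors are constant, odd, or even with zero sum.

For a vector $a$ of either of the last two types, the function $\sum_ea(e)g_z(y-e)$ vanishes at the origin and equals $\mu a$ at the neighbors. Here $\mu$ is the corresponding denominator in Eq. (26). Because the bonds to the origin are absent, $\Lambda\mu a=a-\mu a$. This gives $\lambda_1$ and $\lambda_2$. For the constant vector, the function $g_z$ itself gives $\lambda_0$.

**Free propagator.** Set $k_0=0$, $F=e^{ik\cdot x}$ and $v(x,\pm e_i)=e^{ik\cdot x}(a_i\pm b_i)$. Then

$$
|d(x,e_i)|=|2i\sin(k_i/2)(1+a_i)-2\cos(k_i/2)\,b_i|.
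$$

Each $b_i$ has the additional cost $2|b_i|^2/r_1$. Minimizing over the $b_i$ leaves

$$
\sum_i\frac{\omega_i|1+a_i|^2}{r-r_1\omega_i/2}+2(a,\mathcal R^{-1}a),\qquad \mathcal R_{ij}=r_2\delta_{ij}+\frac{r_0-r_2}3 .
$$

The minimum over $a$ is the sum of the entries of the inverse of the matrix

$$
\frac{r-\beta\omega_i}{\omega_i}\,\delta_{ij}+\frac{r_0-r_2}{6}.
$$

The rank-one inversion formula gives $M$ in Eq. (27).

**Reaction.** In the free solution with a unit source at the origin, the current leaving the origin is $j^*$. By symmetry, $v(0,e)=-j^*r_0(z)/(6\epsilon)$. Reaction replaces $r_0(z)$ by $r_0(z+k_0/\gamma_w)$ at this site.

Keep all port potentials and all other sites unchanged. The equations remain satisfied if $F(0)$ is lowered by $j^*\Delta$ and the source is changed to $1-sj^*\Delta$. The inverse $\mathcal G^*$ of $\Phi_z^*$ therefore satisfies

$$
\mathcal G^*(m,0)=\frac{G_s^*(m)-\delta_{m,0}\,j^*\Delta}{1-sj^*\Delta}.\tag{B1}
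$$

Substitution in Eq. (8) gives Eq. (29).

**Errors.** Each $\lambda_\alpha(z)$ is increasing and concave, being a minimum of increasing affine functions. Also $\lambda_\alpha(0)>1$ and $g_z(x)-g_0(x)=O(\sqrt z)$. Hence, for all $z\ge0$,

$$
\Lambda(z+z_1)\le[1+C(\sqrt{z_1}+z_1)]\Lambda(z).
$$

At the minimizer of Eq. (24) we have $(\gamma_w/c)\Lambda(z_x)v(x,\cdot)=\gamma_Bd(x,\cdot)$. The second term in braces is consequently at most $2c\gamma_B/\gamma_w$ times the first. Use this minimizer as a trial function for $\Phi^*_{z+z_1}$. Equation (25) then gives

$$
\Phi^*_z\le\Phi\le(1+\eta)\Phi_z^*.\tag{B2}
$$

This proves the bound on $K_s$. With $k_0=0$ it is an inequality between Fourier multipliers. Taking $k=\sqrt s\,p$, then $s\to0$ by Eq. (18), and finally $|p|\to\infty$ proves the bound on $D$.

Equation (B2) also implies $0\le\mathcal G^*-\mathcal G_s\le\eta\mathcal G^*$ as quadratic forms. Using $\kappa_s\le1$ and $K_s^*\le1/\mathcal G^*(0,0)$, we obtain

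$$
|\kappa_s(m)-\kappa_s^*(m)|\le\eta+\eta\sqrt{\mathcal G^*(m,m)/\mathcal G^*(0,0)}.
$$

The trial function $F=\delta_0$, $v=0$ gives $\mathcal G^*(0,0)\ge(s+6\epsilon\gamma_B)^{-1}$. The Cauchy–Schwarz inequality on each bond gives $M\ge\Omega/(\gamma_B^{-1}+2\gamma_w^{-1})$, so

$$
\mathcal G^*(m,m)\le G_s^*(0)\le\frac{C_L}{s+\epsilon\gamma_B}.
$$

Enlarging $C_L$ completes the proof of Eq. (30). The case $s=0$ follows by taking the limit.

**Numerical values.** Set $\gamma_B=\gamma_w=1$, $c=1$ and $z=0$. The known lattice Green function values [17] at $0$, $e_1$, $e_1+e_2$ and $2e_1$ are $0.252731$, $0.086064$, $0.055191$ and $0.042889$. They give $r_0=0.51639$, $r_2=0.22735$, $r=1.53114$ and $\beta=0.01911$.

The quantity $\Omega/Y$ is the harmonic mean of the numbers $r-\beta\omega_i$ with weights $\omega_i/\Omega$. It falls below their arithmetic mean by at most their variance divided by their minimum. The weighted variance of the $\omega_i$ is at most $(\max_i\omega_i)^2/4\le\Omega$. Therefore

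$$
0\le\frac r\Omega-\beta\frac{\sum_i\omega_i^2}{\Omega^2}-\frac1Y\le\frac{\beta^2}{r-4\beta}<2.6\times10^{-4}.
$$

Integrating $\partial_{k_1}(\sin k_1/\Omega)$ gives $\int_k\sum_i\omega_i^2/\Omega^2=1-2g_0(0)$. With an extra factor $\cos k_1$, symmetry gives the value $1-5g_0(0)+4g_0(e_1)-g_0(2e_1)$.

For $I(m)=\int_ke^{ik\cdot m}/Y$ we thus have

$$
0.37725<I(0)<0.37753,\qquad |I(e_1)-0.13106|<0.00027.
$$

For $k_0=\infty$, Eqs. (29) and (30) give

$$
\frac\epsilon K\to I(0)-\frac{r_2}6,\qquad \kappa(e_1)\to\frac{I(e_1)}{I(0)-r_2/6},\qquad \frac D\epsilon\to\frac1r.
$$

Without interference, $I(0)-r_2/6$ is replaced by $I(0)+(r_0-r_2)/6$. The mean-field values are $\kappa(e_1)=g_0(e_1)/g_0(0)$ and $R=1/[4\pi g_0(0)]$. These expressions give the table in Sec. V C.
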